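\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Obj}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}_k}
\newcommand{\one}{\mathbf{1}}

\title{A Machine Learning Montecarlo with near-optimal accuracy\\
for global fits in flavour physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-Gaussian fits to the $B$ anomalies have been analysed by training regression trees on the
log-likelihood and running a Montecarlo on the resulting emulator, with no bound on the error of
the generated distribution. We change the training objective and prove such a bound. From $n$
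posterior points and their likelihood values, the new emulator gives the probabilities of all
regions of parameter space with an error of order $V/n$, up to logarithms, where $V$ is the
Hardy--Krause variation of the log-likelihood. This is to be compared with $n^{-1/2}$ for the
training sample itself. The bound holds for every prior, and the power of $n$ is the same in
every dimension. We also show that no method can do better on this class of likelihoods, apart
from a factor of order $(\log n)^{7/2}$. The evidence, the correlations between observables and
the conditional SHAP values converge at the same rate in $n$. Ordinary tree regression can
instead need a number of points exponential in $V$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Semileptonic decays of $B$ mesons are among the most sensitive tests of the flavour structure of
the Standard Model (SM). The ratios $R_{K^{(*)}}$ now agree with lepton universality~\cite{LHCb}.
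On the other hand, for the charged-current ratios
\begin{equation}
R_{D^{(*)}}=\frac{\mathrm{BR}(B\to D^{(*)}\tau\bar\nu)}{\mathrm{BR}(B\to D^{(*)}\ell\bar\nu)}\,,
\qquad \ell=e,\mu\,,
\end{equation}
the averages used in~\cite{AAMP}, $R_D=0.358\pm0.024$ and $R_{D^*}=0.281\pm0.011$, remain above
the SM values, and Belle~II has found an excess in $B^+\to K^+\nu\bar\nu$~\cite{BelleII}. In the
Standard Model Effective Field Theory (SMEFT), the operators that can produce these deviations
also modify hundreds of other observables. They must therefore be tested against a global
likelihood~\cite{smelli}, whose evaluation can take seconds per point.

Alda, Guasch and Pe\~naranda~\cite{AGP} found that this likelihood is far from Gaussian when the
mixing between generations is fitted. They approximated its logarithm by an XGBoost ensemble of
regression trees~\cite{XGB}, sampled the approximation, and used the sample to obtain intervals,
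correlations and SHAP values~\cite{SHAP}. The method has since been applied to newer
data~\cite{PAM}, and extended to axion-like particles and cosmology~\cite{AAMP}. Its support is
numerical: regression coefficients, validation errors and closure tests. These works do not
determine how the error of the generated distribution depends on the size of the training set,
or whether the training data could be used more efficiently.

Some partial answers exist in the statistical literature. Ki and Guntuboyina~\cite{KG} identified
the functions targeted by XGBoost as those of finite Hardy--Krause variation. For noisy
regression they proved a root mean square error of order $n^{-1/3}$, up to logarithms. Stuart and
Teckentrup~\cite{ST} bounded the error of a posterior by that of its emulator, with constants
that deteriorate as the posterior becomes narrow. For densities with $s$ derivatives in $d$
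dimensions, the rates studied in~\cite{HB} are governed by $n^{-s/d}$. The closest work to ours
is that of Schopmans, von Klitzing and Friederich~\cite{LDR}. They train normalising flows on a
Kullback--Leibler loss plus the dispersion of the log-density residuals, and observe large gains
in data efficiency; related losses appear in~\cite{Raveri,Feng}. On a finite sample space, labels
giving \emph{normalised} probabilities are known to improve the rate from $n^{-1/2}$ to
$n^{-1}$~\cite{ZZ}.

In this paper we determine, up to logarithms, the best accuracy that an emulated Montecarlo can
reach on the class of likelihoods natural to trees, and we give a tree ensemble that reaches it.
Let the log-likelihood have variation at most $V\ge1$, and be a sum of terms that involve at most
$k$ of the $d$ parameters each ($k=d$ is allowed). Let $\mathcal R_n$ be the smallest worst-case
expected error, in total variation, attainable from $n$ independent posterior points and their
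unnormalised likelihood values. We prove that, for large $n$,
\begin{equation}\label{eq:headline}
c_k\,V\sqrt{\tbinom dk}\;\frac{(\log n)^{k-1}}{n}\ \le\ \mathcal R_n\ \le\
C_k\,V\sqrt{\tbinom dk}\;\frac{(\log n)^{k+5/2}}{n}\,,
\end{equation}
with positive constants that depend only on $k$. The upper bound holds for every prior, and the
lower bound already holds for the flat one. To our knowledge, no such guarantee was available for
this class. Our results are analytical, and we do not perform a new numerical fit.

Section~\ref{sec:EFT} recalls the effective Lagrangian, and section~\ref{sec:fits} defines the
class of likelihoods. The training objective and the main results are in section~\ref{sec:MC}.
In section~\ref{sec:other} we compare with other emulators and give a simple model in which
ordinary regression fails. We conclude in section~\ref{sec:concl}. The two longer proofs are in
appendices~\ref{app:sampling} and~\ref{app:lower}.

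\section{Summary of the effective theory}\label{sec:EFT}

The fits of~\cite{AGP,PAM,AAMP} assume, following~\cite{FPP}, that new physics couples to one
generation of left-handed doublets. After the rotation to the mass basis, the Lagrangian at
$\Lambda=1\,$TeV reads
\begin{equation}\label{eq:lagr}
\mathcal L_{\rm NP}=\frac{\lambda^\ell_{ij}\lambda^q_{rs}}{\Lambda^2}
\Big[C_1(\bar\ell_i\gamma_\mu\ell_j)(\bar q_r\gamma^\mu q_s)
+C_3(\bar\ell_i\gamma_\mu\tau^I\ell_j)(\bar q_r\gamma^\mu\tau^Iq_s)\Big]\,,
\end{equation}
where $\lambda^{\ell}$ and $\lambda^q$ are the orthogonal projectors on the directions
$(\alpha^\ell,\beta^\ell,1)$ and $(\alpha^q,\beta^q,1)$. All parameters are real, and three
choices have been studied:
\begin{itemize}
\item \textbf{Scenario I:} $x=(C,\beta^\ell,\beta^q)$, with $C_1=C_3=C$ and
$\alpha^\ell=\alpha^q=0$.
\item \textbf{Scenario II:} $x=(C,\alpha^\ell,\beta^\ell,\alpha^q,\beta^q)$, with $C_1=C_3=C$.
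\item \textbf{Scenario III:} $x=(C_1,C_3,\beta^q)$, with no other mixing.
\end{itemize}
The Wilson coefficients are smooth but non-linear functions of $x$. Decay rates are smooth
functions of the Wilson coefficients, and so are their ratios wherever the denominators do not
vanish. We will need no other property of the model.

\section{Global fits and tree ensembles}\label{sec:fits}

Let the parameter space be a box in $\mathbb R^d$, with a prior probability $P_0$. We write
$f=\log L=-\chi^2/2$ for the log-likelihood, which is assumed measurable, finite and bounded
above. For a function $\phi$ we define
\begin{equation}
Z[\phi]=\int e^{\phi}\,dP_0\,,\qquad dP_\phi=\frac{e^{\phi}}{Z[\phi]}\,dP_0\,.
\end{equation}
The posterior is $P=P_f$. The evidence $Z=Z[f]$ is unknown. A Montecarlo run on an emulator
$\phi$ generates $P_\phi$, and we measure its error by the total variation distance
\begin{equation}
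\TV(P,P_\phi)=\sup_A|P(A)-P_\phi(A)|\,.
\end{equation}
The supremum covers all measurable regions, including those chosen after looking at the sample.
We denote averages by $\av{\cdot}_P$, and $u_+=\max(u,0)$.

Fix $1\le k\le d$. A \emph{corner} is a set $Q$ defined by at most $k$ cuts on different
coordinates, each of the form $x^j\ge t$ or $x^j>t$. Let $\F$ be the space of functions
\begin{equation}\label{eq:class}
h(x)=c+\int\one_Q(x)\,d\mu(Q)\,,
\end{equation}
where $\mu$ is a finite signed measure on the corners. The \emph{variation} $\|h\|$ is the
infimum of the total mass of $|\mu|$ over these representations. It is a seminorm, and
\begin{equation}\label{eq:osc}
\sup h-\inf h\le\|h\|\,.
\end{equation}
Each $\one_Q$ is a tree of depth at most $k$. Conversely, a leaf of such a tree expands into at
most $2^k$ signed corners. The finite sums $c+\sum_Qw_Q\one_Q$ are therefore exactly the tree
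ensembles of depth at most $k$. Apart from our use of both strict and non-strict cuts, $\F$ is the
class of~\cite{KG}, and $\|h\|$ is its Hardy--Krause variation.

Smooth likelihoods belong to this class. On a bounded box with lower vertex $a$, the fundamental
theorem of calculus, applied to each coordinate in turn, gives
\begin{equation}\label{eq:smooth}
f(x)=f(a)+\sum_{S\ne\emptyset}\int\one\{x^S\ge t\}\,\partial_Sf(t,a^{S^c})\,dt\,,\qquad
\|f\|\le\sum_{S\ne\emptyset}\int|\partial_Sf(t,a^{S^c})|\,dt\,.
\end{equation}
Here $S$ runs over the subsets of coordinates, and $\partial_S$ differentiates once in each
coordinate of $S$. Two cases are of direct interest:
\begin{itemize}
\item Scenarios I, II and III have $f\in\F$ with $k=d=3$, $5$ and $3$, if the experimental
likelihoods are smooth and positive and no denominator vanishes on the box.
\item In a fit of any number $d\ge4$ of Wilson coefficients, with quadratic predictions and a
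fixed Gaussian covariance, $f$ is a quartic polynomial. One can then take $k=4$.
\end{itemize}
Tabulated likelihoods with kinks need not lie in $\F$. They are covered by the general form of
Theorem~\ref{th:main}, at the price of an approximation error.

\section{Montecarlo analysis with a normalised emulator}\label{sec:MC}

\subsection{Methodology}

A small residual at typical posterior points does not imply that $P_\phi$ is close to $P$. The
emulator can be too high in a large region where there are no training points, and the Montecarlo
will then populate that region. Such an excess is visible in $Z[\phi]$, which can be computed
without calling the likelihood. This leads us to the quantity
\begin{equation}\label{eq:err}
\Err[\phi]=\log\frac{Z[\phi]}{Z}+2\av{(f-\phi)_+}_P
=\mathrm{KL}(P\|P_\phi)+\av{|f-\phi|}_P\,.
\end{equation}
The two forms agree because $2u_+=u+|u|$. The second is, up to the centring of the residual, the
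population version of the $L^1$ loss of~\cite{LDR}. The first is the one we need: the unknown $Z$
is an additive constant, and the only average to be estimated is that of a non-negative function
which vanishes for $\phi=f$. Such averages can be controlled at order $1/n$. Moreover, $\Err$
bounds the total variation linearly, without the square root of Pinsker's inequality.

\begin{lemma}\label{lem:err}
For every bounded $\phi$, both $\TV(P,P_\phi)$ and $|\log Z[\phi]-\log Z|$ are at most
$\Err[\phi]$.
\end{lemma}

\begin{proof}
Put $r=f-\phi$, $a=\av{r_+}_P$ and $c=\log(Z[\phi]/Z)=\log\av{e^{-r}}_P$, so that $\Err=c+2a$.
Jensen's inequality gives $c\ge-a$. Hence $|c|\le\Err$ and $c_+\le c+a$. Since
$dP_\phi/dP=e^{-r-c}$ and $1-e^{-u}\le u$,
\begin{equation}\label{eq:tvchain}
\TV(P,P_\phi)=\av{(1-e^{-r-c})_+}_P\le a+c_+\le\Err[\phi]\,.
\end{equation}
\end{proof}

The training set consists of $n\ge2$ independent points $x_i$ with law $\nu$, and their labels
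$y_i=f(x_i)$. We write $\av{\cdot}_n$ for the average over these points. Our only assumption on
$\nu$ is that, for a known $\rho\ge1$,
\begin{equation}\label{eq:cover}
P(A)\le\rho\,\nu(A)\quad\text{for all }A\,.
\end{equation}
A posterior sample has $\rho=1$, and an equal mixture of the posterior with any other law has
$\rho=2$. A sample from the prior has $\rho=\sup L/Z$, the inverse acceptance rate of rejection
sampling.

We replace the regression objective of~\cite{AGP} by the convex functional
\begin{equation}\label{eq:obj}
\Obj[\phi]=\log Z[\phi]+\frac{8\rho}{n}\sum_{i=1}^n\big(y_i-\phi(x_i)\big)_++\kappa\|\phi\|\,.
\end{equation}
The first term lowers the emulator wherever it carries probability. The second holds it up at the
training points, and the third is the regularisation. Exact minimisation is not required. We
call $\hat\phi\in\F$ \emph{trained} if
\begin{equation}\label{eq:trained}
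\Obj[\hat\phi]\le\Obj[\psi]+\kappa\,(\|\psi\|+1)\qquad\text{for all }\psi\in\F\,.
\end{equation}

To fix $\kappa$, choose a failure probability $0<\delta<1$ and define
\begin{gather}
D=\binom dk\,,\qquad J=\lfloor\log_2n\rfloor+2\,,\qquad M=D\,(2n)^k\,,\qquad
\Gamma=8J^k\sqrt{D\log(8n)}\,,\nonumber\\
\varepsilon_n=\frac{52\,\Gamma\,\log(2M+1)\,\log n+6\log(1/\delta)}{n}\,,\qquad
\kappa=3\rho\,\varepsilon_n\,.\label{eq:eps}
\end{gather}
This choice requires no knowledge of the variation of $f$.

\subsection{Procedure and results}

Our main result is the following.

\begin{theorem}\label{th:main}
Assume~\eqref{eq:cover}. With probability at least $1-\delta$, every trained emulator $\hat\phi$
and every $\psi\in\F$ satisfy
\begin{equation}\label{eq:oracle}
\Err[\hat\phi]+\frac\kappa3\|\hat\phi\|\le\Err[\psi]+8\rho\,\av{|f-\psi|}_n
+\kappa\,(3\|\psi\|+1)\,.
\end{equation}
In particular, if $f\in\F$ and $\|f\|\le V$, then $\|\hat\phi\|\le9V+3$ and
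\begin{equation}\label{eq:main}
\TV(P,P_{\hat\phi})\le\Err[\hat\phi]\le3\rho\,(3V+1)\,\varepsilon_n\,.
\end{equation}
\end{theorem}

For $\rho=1$, $\delta=1/n$ and $n\ge d$, this is the upper bound in Eq.~\eqref{eq:headline}. It
does not involve the prior or the evidence. Curved degeneracies and multiple modes enter only
through $V$. If $f$ is merely within a uniform distance $\Delta$ of a function of variation $V$,
Eq.~\eqref{eq:oracle} adds $(3+8\rho)\Delta$ to the right-hand side of Eq.~\eqref{eq:main}.

The proof rests on an inequality that is established in appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
For every law $\nu$, with probability at least $1-\delta$,
\begin{equation}\label{eq:sampling}
\av{h_+}_\nu\le4\av{h_+}_n+\varepsilon_n\|h\|\qquad\text{for all }h\in\F\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that Eq.~\eqref{eq:sampling} holds, and let $\phi,\psi\in\F$. By Eq.~\eqref{eq:cover},
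and Eq.~\eqref{eq:sampling} for $h=\psi-\phi$,
\begin{align*}
\av{(f-\phi)_+}_P&\le\av{(f-\psi)_+}_P+\rho\av{(\psi-\phi)_+}_\nu\\
&\le\av{(f-\psi)_+}_P+4\rho\av{(\psi-f)_+}_n+4\rho\av{(f-\phi)_+}_n
+\frac\kappa3\big(\|\psi\|+\|\phi\|\big)\,.
\end{align*}
Multiply by two and add $\log(Z[\phi]/Z)+\kappa\|\phi\|/3$. The terms on the right that contain
$\phi$ combine into $\Obj[\phi]$:
\begin{equation}\label{eq:key}
\Err[\phi]+\frac\kappa3\|\phi\|\le\Obj[\phi]-\log Z+2\av{(f-\psi)_+}_P
+8\rho\av{(\psi-f)_+}_n+\frac{2\kappa}3\|\psi\|\,.
\end{equation}
For $\phi=\hat\phi$, Eq.~\eqref{eq:trained} bounds $\Obj[\phi]$ by
$\log Z[\psi]+8\rho\av{(f-\psi)_+}_n+2\kappa\|\psi\|+\kappa$. Substitution gives
Eq.~\eqref{eq:oracle}. The remaining statements follow from $\psi=f$, $\Err[f]=0$ and
Lemma~\ref{lem:err}.
\end{proof}

The theorem also applies to a thinned Markov chain. If the law of each retained point, given the
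previous ones, is within $\zeta$ of $P$ in total variation, the sample can be coupled step by step
to an independent one. This adds $n\zeta$ to the failure probability.

A trained emulator can be built by boosting. We use the fully corrective scheme of~\cite{SSZ}; a
similar treatment of $\log Z$ appears in~\cite{Dudik}. Smooth the function $u_+$ to
$s(u)=\eta\log(1+e^{u/\eta})$, with $\eta=\kappa/(8\rho)$, and set
\begin{equation}
G[\phi]=\log Z[\phi]+8\rho\av{s(f-\phi)}_n\,,\qquad
g_\phi(h)=\av{h}_{P_\phi}-8\rho\av{s'(f-\phi)\,h}_n\,.
\end{equation}
The linear functional $g_\phi$ is the derivative of $G$ at $\phi$. Starting from an empty list of
corners, repeat two steps:
\begin{enumerate}
\item Minimise $G[\phi]+\kappa\sum_Q|w_Q|$ over the ensembles $\phi=c+\sum_Qw_Q\one_Q$ built from
the listed corners.
\item If some corner has $|g_\phi(\one_Q)|>2\kappa$, add it to the list. Otherwise stop.
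\end{enumerate}

\begin{proposition}\label{prop:boost}
Whenever Eq.~\eqref{eq:sampling} holds, this procedure stops and returns a trained emulator. If
$\|f\|\le V$, it adds at most $O((1+V)n^3)$ corners.
\end{proposition}

\begin{proof}
Write $|w|=\sum_Q|w_Q|$, and note that $u_+\le s(u)\le u_++\eta$. Equation~\eqref{eq:key} with
$\psi=0$ gives $G[\phi]+\kappa|w|\ge\kappa|w|/3-\text{const}$. For bounded $w$, $G$ diverges as
$|c|\to\infty$, because $8\rho>1$. Hence the minimum in step~1 exists, and it is bounded below
independently of the list.

The second derivative of $G$ along any $\one_Q$ is at most $H=\frac14+16\rho^2/\kappa$. When a
corner is added, changing its weight by $\kappa/H$ in the downhill direction lowers the penalised
objective by at least $\kappa^2/(2H)$. So the procedure stops.

If $\|f\|\le V$, the initial objective is at most $\sup f+\kappa\le\log Z+V+\kappa$.
Equation~\eqref{eq:key} with $\psi=f$ shows that the objective never falls below
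$\log Z-2\kappa V/3$. There are thus at most $2H(1+\kappa)(1+V)/\kappa^2$ additions, which is
$O((1+V)n^3)$ since $\kappa\ge\rho/n$.

At the end, optimality in step~1 gives $g_\phi(1)=0$ and $g_\phi(\phi)=-\kappa|w|$. The stopping
rule and Eq.~\eqref{eq:class} give $|g_\phi(\psi)|\le2\kappa\|\psi\|$. By convexity,
$G[\psi]\ge G[\phi]+g_\phi(\psi-\phi)$, and therefore
\[
\Obj[\phi]\le G[\phi]+\kappa|w|\le G[\psi]+2\kappa\|\psi\|\le\Obj[\psi]+\kappa(\|\psi\|+1)\,.
\qedhere
\]
\end{proof}

The search in step~2 is finite. While a cut moves between two consecutive training coordinates,
only $P_\phi(Q)$ changes, and it changes monotonically. It is thus enough to test cuts placed at
training coordinates, which gives at most $D(2n+1)^k$ corners. The emulator is then constant on a
grid of at most $(2n+1)^d$ cells, and all the integrals are finite sums of prior masses of boxes.
No further evaluation of the likelihood is needed.

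We now show that the accuracy of Theorem~\ref{th:main} is close to the best possible, for trees or
for any other method, including active learning.

\begin{theorem}\label{th:lower}
Let $P_0$ be flat on $[0,1]^d$, and let $V>0$. Consider any randomised method that receives $n$
independent points from $P$ with their labels, evaluates $f$ at $n$ further points chosen
adaptively, and returns a distribution $\hat P$. For $n\ge n_0(d,k,V)$ there is a smooth
$f\in\F$ with $\|f\|\le V$ such that
\begin{equation}
\mathbb E\,\TV(P,\hat P)\ge c_k\,V\sqrt D\;\frac{(\log n)^{k-1}}{n}\,,
\end{equation}
where $c_k>0$ depends only on $k$.
\end{theorem}

The proof is given in appendix~\ref{app:lower}. The two theorems have the same power of $n$, and
the same dependence on $V$ and on the number of parameters. At fixed $k$ they differ by a factor
of order $(\log n)^{7/2}$. For Scenario~II, the worst-case error over the relevant class lies
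between constant multiples of $V(\log n)^4/n$ and $V(\log n)^{15/2}/n$. For a quadratic SMEFT fit
with $d$ coefficients, the error is at most of order $Vd^2(\log n)^{13/2}/n$.

\subsection{Correlations between observables and SHAP values}

The other outputs of the analysis of~\cite{AGP} are controlled by the same quantity
$\Err=\Err[\hat\phi]$. Any region to which the emulator assigns probability $1-\alpha$ has true
posterior probability within $\Err$ of $1-\alpha$. By Lemma~\ref{lem:err}, $\log Z[\hat\phi]$
gives the log-evidence of the scenario with an error at most $\Err$.

Let $O_1$ and $O_2$ be observables whose ranges on the box have lengths $\Delta_1$ and
$\Delta_2$, for instance $R_{D^*}$ and $\mathrm{BR}(B^+\to K^+\nu\bar\nu)$. Their covariance is
the mean of $\frac12[O_1(x)-O_1(x')][O_2(x)-O_2(x')]$ over two independent points. This function
has a range of length at most $\Delta_1\Delta_2$, and the laws of the pair under $P$ and
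$P_{\hat\phi}$ are at distance at most $2\Err$. Therefore
\begin{equation}
\big|\mathrm{Cov}_{P_{\hat\phi}}(O_1,O_2)-\mathrm{Cov}_P(O_1,O_2)\big|
\le2\Delta_1\Delta_2\,\Err\,.
\end{equation}
The Pearson coefficients converge at the same rate whenever the variances are non-zero. The
selected observables must still be evaluated on the generated points, which is a separate cost.

For the SHAP values we use the conditional definition~\cite{SHAP},
\begin{equation}
\Phi_j[\phi](x)=\sum_{S\not\ni j}\frac{|S|!\,(d-|S|-1)!}{d!}
\Big(\mathbb E_{P_\phi}[\phi\,|\,x^{S\cup\{j\}}]-\mathbb E_{P_\phi}[\phi\,|\,x^S]\Big)\,.
\end{equation}
The values $\Phi_j[\hat\phi]$ depend only on the emulator and the prior. For each $S$,
Eq.~\eqref{eq:osc} gives
\[
\big|\mathbb E_P[f|x^S]-\mathbb E_{P_{\hat\phi}}[\hat\phi|x^S]\big|
\le\mathbb E_P\big[|f-\hat\phi|\,\big|\,x^S\big]
+\|\hat\phi\|\;\TV\big(P(\cdot|x^S),P_{\hat\phi}(\cdot|x^S)\big)\,.
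\]
The posterior average of the first term is at most $\Err$. The average of the last distance is
the distance from $P$ to the law that has the marginal of $P$ on $x^S$ and the conditionals of
$P_{\hat\phi}$. By the triangle inequality through $P_{\hat\phi}$, it is at most $2\Err$. The
Shapley weights add up to one, so for $\|f\|\le V$, on the event of Theorem~\ref{th:main},
\begin{equation}
\av{|\Phi_j[\hat\phi]-\Phi_j[f]|}_P\le2\big(1+2\|\hat\phi\|\big)\Err\le(36V+14)\,\Err\,.
\end{equation}
The emulator thus recovers the SHAP values of the true fit. We make no such claim for the
interventional or path-dependent variants.

\subsection{Validation of the generated sample}

The constants in Eq.~\eqref{eq:eps} are large, and Eq.~\eqref{eq:main} is not informative for a
few thousand points. At such sizes the error can be bounded from validation data. The test below
applies to any emulator and does not need $Z$. It uses the overlap identity behind Bennett's
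acceptance ratio method~\cite{Bennett}; for normalised densities see also~\cite{CR}. Define
\begin{equation}
a_1=\av{(1-e^{\phi-f})_+}_P\,,\qquad a_2=\av{(1-e^{f-\phi})_+}_{P_\phi}\,.
\end{equation}

\begin{proposition}\label{prop:cert}
For every bounded $\phi$,
\[
\min(a_1,a_2)\le\TV(P,P_\phi)\le\max(a_1,a_2)\le\Err[\phi]\,.
\]
Estimate $a_1$ and $a_2$ from $m$ fresh independent points of $P$ and of $P_\phi$, respectively.
Let $\hat a$ be the larger sample mean, and $t=\log(2/\delta)$. With probability at least
$1-\delta$,
\begin{equation}\label{eq:cert}
\TV(P,P_\phi)\le\hat a+\sqrt{\frac{2\hat at}{m}}+\frac{2t}{m}\,.
\end{equation}
\end{proposition}

\begin{proof}
The overlap $I=\int\min(e^f,e^\phi)\,dP_0$ equals both $Z(1-a_1)$ and $Z[\phi](1-a_2)$. The
quantity $1-\TV=\int\min(e^f/Z,e^\phi/Z[\phi])\,dP_0$ lies between $I/Z$ and $I/Z[\phi]$, which
gives the first two inequalities. In the notation of Lemma~\ref{lem:err}, $a_1\le a$ and
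$a_2=1-e^{-c}(1-a_1)\le c_++a$, so the third follows from Eq.~\eqref{eq:tvchain}.

Both integrands take values in $[0,1]$. By the Chernoff bound, each sample mean is at least
$a_i-\sqrt{2a_it/m}$, except with probability $e^{-t}$. Solving for $a_i$ gives
Eq.~\eqref{eq:cert}.
\end{proof}

For example, with $m=1000$, a value $\hat a=0.02$ would certify at $95\%$ confidence that every
posterior probability is correct within $0.04$.

\section{Connection to other emulators}\label{sec:other}

The objective~\eqref{eq:obj} combines regression on the labels with the normalisation used in
density estimation. Neither ingredient is sufficient alone, as summarised in
Table~\ref{tab:rates}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
Method & Error from $n$ posterior points\\\hline
Counting points in one fixed region & of order $n^{-1/2}$\\\hline
Density estimation without labels & at least of order $n^{-1/3}$\\\hline
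Tree regression on the labels (Proposition~\ref{prop:fail}) & can be close to $1$ for
$n\ll e^{V/9}$\\\hline
This work (Theorem~\ref{th:main}) & at most of order $V(\log n)^{k+5/2}/n$\\\hline
Any method (Theorem~\ref{th:lower}) & at least of order $V(\log n)^{k-1}/n$\\\hline
\end{tabular}
\caption{Worst-case errors for log-likelihoods of variation at most $V$, at fixed $d$ and $k$.
All rows but the first refer to the total variation distance.}\label{tab:rates}
\end{table}

Without labels, even bounded decreasing densities on an interval cannot be estimated faster than
$n^{-1/3}$ in total variation~\cite{Birge}. Mixing them equally with the flat density preserves
this bound, and gives their logarithms a bounded variation. The failure of regression is shown in
the model below.

Additional structure can make other approaches preferable. If the likelihood has many bounded
derivatives and the points can be placed freely, splines and Gaussian processes can converge
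faster than $1/n$~\cite{ST,HB}. If the predictions are available as functions of polynomials in
the Wilson coefficients, the differentiable likelihoods of~\cite{SS} reduce the need for
emulation. Our results require only the stored values of a black-box likelihood, and they allow
jumps along the coordinate directions.

\subsection{A simplified model}

The fit of Scenario~II in~\cite{AGP} has two mirror solutions for $\alpha^\ell$. Consider an
extreme version of this situation, with one parameter and two narrow allowed windows. Take a flat
prior on $[0,1]$, a number $V\ge9$, and $u=e^{-V/9}$. Let
\begin{equation}
A=[0,u^2]\cup[u,u+u^2]\,,\qquad f=0\ \text{ on }A\,,\qquad f=-V/3\ \text{ elsewhere}\,.
\end{equation}
There are three jumps, so $\|f\|\le V$.

\begin{proposition}\label{prop:fail}
Draw $n$ training points from the posterior, and at most $n$ more from the prior. With
probability at least $1-2nu-2(3/4)^n$, the following holds. Every ensemble $\phi$ that has its
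cuts at midpoints of consecutive training points, and reproduces all labels within one unit,
satisfies $\TV(P,P_\phi)\ge1-31u$.
\end{proposition}

\begin{proof}
We have $P(A^c)\le u^3/(2u^2)=u/2$, so each window has posterior probability at least $1/4$. The
gap $(u^2,u)$ has prior probability less than $u$. With the stated probability, both windows
contain a training point and the gap contains none.

The value of $\phi$ at any point equals its value at a neighbouring training point. Thus
$\phi\le1$ everywhere, and $\phi\ge-1$ on the gap. It follows that
$P_\phi(A)\le2e^2u^2/(u-u^2)\le30u$, whereas $P(A)\ge1-u/2$.
\end{proof}

A regression with these standard cuts can therefore fit all its data and still place almost the
whole Montecarlo sample in the excluded gap, as long as $n\ll e^{V/9}$. Adding points from the
prior does not help. From the same $n$ posterior points, Theorem~\ref{th:main} gives an error of
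order $V(\log n)^{7/2}/n$. The term $\log Z[\phi]$ lowers the emulator in the gap, because no
training point holds it up there.

\section{Conclusions}\label{sec:concl}

We have given a version of the Machine Learning Montecarlo of~\cite{AGP} whose error is bounded
in advance. The new objective contains the normalisation of the emulator and penalises only
underestimates of the training labels. With $n$ posterior points it reproduces the whole
posterior with an error of order $V/n$, up to logarithms, for any prior. At fixed $V$, direct
sampling would need about $n^2$ points to give a single probability with this accuracy. The same
rate in $n$ holds for the evidence, the correlations between observables and the conditional SHAP
values. For the posterior, the dependence on $n$, $V$ and the number of parameters is optimal up
to a factor of order $(\log n)^{7/2}$, even among methods with active learning.

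Some questions remain open. The logarithmic gap has not been closed, and the constants are far
from optimal, so at present sample sizes the bound to use is that of Eq.~\eqref{eq:cert}. The
exact evaluation of $Z[\phi]$ takes polynomial time only at fixed $d$. Our statements concern
posterior probabilities and do not establish frequentist coverage. A natural next step is to
apply the new objective and the validation test to the current flavour data.

\appendix

\section{Proof of the sampling inequality}\label{app:sampling}

We first show that, on any $2n$ points, an ensemble can be replaced by $m$ corners with an error
of order $1/m$. The argument combines known tools of discrepancy theory: the dyadic factorisation
of boxes~\cite{Larsen,MNT} and binary rounding~\cite{LSV}. See~\cite{ABN} for the related
approximation of measures. We use Banaszczyk's theorem~\cite{Ban}: if the vectors $v_i$ have
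Euclidean norm at most one, and the convex body $K$ has standard Gaussian measure at least $1/2$,
then $\sum_i\sigma_iv_i\in5K$ for some signs $\sigma_i=\pm1$.

\begin{lemma}\label{lem:round}
Fix $2n$ points. The corners cut out at most $M$ non-empty subsets of them. If
$h=c+\sum_Qw_Q\one_Q$ is a finite ensemble with $\sum_Q|w_Q|\le1$, and $m\ge1$ is an integer, then
there are integers $z_Q$ with $\sum_Q|z_Q|\le m$ such that, at all $2n$ points,
\begin{equation}
\Big|h-c-\frac1m\sum_Qz_Q\one_Q\Big|\le\frac\Gamma m\,.
\end{equation}
\end{lemma}

\begin{proof}
Rank the points in decreasing order of each coordinate, breaking ties arbitrarily. Assign to each
corner a set $S$ of exactly $k$ coordinates, adding trivial cuts if necessary. Each cut selects an
initial segment of ranks, so there are at most $D(2n)^k=M$ non-empty subsets. We merge corners
that give the same subset, and drop those that give the empty one.

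An initial segment is a disjoint union of at most $J$ dyadic intervals, with lengths among
$1,2,\dots,2^{J-1}$. Each rank lies in exactly $J$ such intervals. Consider the products of $k$
dyadic intervals, labelled by their set $S$. A corner $Q$ is a disjoint union of at most $J^k$ of
these boxes, and a point $x$ lies in exactly $DJ^k$ of them. If $v_Q$ and $u_x$ are the indicator
vectors of these two collections of boxes, then
\[
\one_Q(x)=u_x\cdot v_Q\,,\qquad|v_Q|\le J^{k/2}\,,\qquad|u_x|=\sqrt D\,J^{k/2}\,.
\]
The set of vectors $y$ with $|u_x\cdot y|\le|u_x|\sqrt{2\log(8n)}$ at all $2n$ points has Gaussian
measure greater than $1/2$, by the union bound. Apply Banaszczyk's theorem to its intersection
with a large ball, and to the vectors $v_Q/J^{k/2}$. For \emph{any} family of corners we obtain
signs with
\begin{equation}\label{eq:disc}
\Big|\sum_Q\sigma_Q\one_Q(x)\Big|\le5J^k\sqrt{2D\log(8n)}<0.9\,\Gamma
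\quad\text{at all $2n$ points.}
\end{equation}

Now truncate the numbers $mw_Q$ towards zero to multiples of $2^{-b}$, with $b$ so large that
$M2^{-b}\le0.1\,\Gamma$. For $i=b,b-1,\dots,1$, take the coefficients that are odd multiples of
$2^{-i}$ and add $\sigma_Q2^{-i}$ to them, with the signs of Eq.~\eqref{eq:disc}. All coefficients
then become multiples of $2^{-(i-1)}$. None crosses zero, so the change in the sum of their
absolute values is linear in $\sigma$. Reversing all the signs if necessary, this sum does not
increase.

At the end the coefficients are integers $z_Q$ with $\sum_Q|z_Q|\le m$. The accumulated change at
each point is at most $0.1\,\Gamma+0.9\,\Gamma\sum_{i\ge1}2^{-i}=\Gamma$. Division by $m$
completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
It suffices to prove $\av{h_+}_\nu\le4\av{h_+}_n+\varepsilon_n$ for all finite ensembles with
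rational parameters and $\sum_Q|w_Q|\le1$. To see this, let $\nu_n$ be the empirical measure. Any
$h$ with $\|h\|<1$ is a limit of such ensembles in $L^1(\nu+\nu_n)$: sample corners from the
normalised measure $|\mu|$, and then move the cuts and weights slightly. The general case follows
by homogeneity. The reduced family is countable, so the events below are measurable.

\emph{Step 1: one resolution.} We use a double sample with a margin, as in~\cite{Bartlett}. For
$1\le m\le n$, put
\[
T_m=8m\log(2M+1)+3\log(1/\delta)\,.
\]
Let $E_m$ be the event that, for some $h$ in the family and some rational $t$,
\begin{equation}\label{eq:Em}
n\,\nu(h>t+2\Gamma/m)>2n\,\nu_n(h>t)+T_m\,.
\end{equation}
On $E_m$, fix such a pair and draw an independent sample $x_1',\dots,x_n'$ from $\nu$. A binomial
variable is at least the integer part of its mean with probability at least $1/2$~\cite{KB}. With
this probability, the number of new points with $h>t+2\Gamma/m$ exceeds $2n\nu_n(h>t)+T_m-1$.

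Let $\tilde h$ be the approximation of Lemma~\ref{lem:round} on the $2n$ points, and let $U$ be
the set of points where $\tilde h>t+\Gamma/m$. This set contains every point with
$h>t+2\Gamma/m$, and only points with $h>t$. The numbers $N_U$ and $N_U'$ of old and new points in
$U$ therefore satisfy
\begin{equation}\label{eq:imbalance}
N_U'-2N_U>T_m-1\,.
\end{equation}
There are at most $(2M+1)^m$ integer vectors $z$ with $\sum_Q|z_Q|\le m$. Each function
$\sum_Qz_Q\one_Q$ takes integer values in $[-m,m]$, so it has at most $2m+2\le(2M+1)^m$ upper
level sets. Hence $U$ belongs to a family of at most $(2M+1)^{2m}$ sets, which depends only on the
unordered collection of points.

Exchange $x_i$ and $x_i'$ independently with probability $1/2$. This preserves the joint law. For
a fixed $U$, each pair contributes a factor to the mean of $(3/2)^{N_U'-2N_U}$. The factor is $1$,
$\frac12(\frac32+\frac49)$ or $\frac23$, according to whether the pair has zero, one or two points
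in $U$. All three are at most one, so by Markov's inequality Eq.~\eqref{eq:imbalance} has
probability at most $(2/3)^{T_m-1}$. Using $\log(3/2)>0.4$ and $M\ge4$,
\[
\Pr(E_m)\le2\,(2M+1)^{2m}(2/3)^{T_m-1}\le3\delta\,(2M+1)^{-m}\le3\delta\,9^{-m}\,.
\]
With probability at least $1-\delta$, none of the events $E_m$ occurs. By right continuity in
$t$, Eq.~\eqref{eq:Em} then fails for all real $t$ as well.

\emph{Step 2: integration over resolutions.} For $2\Gamma/n\le t\le1$, choose
$m=\lceil2\Gamma/t\rceil$. Then $m\le n$ and $m\le3\Gamma/t$, and step~1 gives
\[
\nu(h>2t)\le2\nu_n(h>t)+\frac{24\,\Gamma\log(2M+1)}{nt}+\frac{3\log(1/\delta)}{n}\,.
\]
For $t>1$, Eq.~\eqref{eq:osc} shows that if $h>2t$ somewhere, then $h>t$ everywhere. Thus
$\nu(h>2t)\le\nu_n(h>t)$. For $t<2\Gamma/n$ we use $\nu(h>2t)\le1$. Altogether,
\[
\av{h_+}_\nu=2\int_0^\infty\nu(h>2t)\,dt
\le4\av{h_+}_n+\frac{4\Gamma+48\,\Gamma\log(2M+1)\log n+6\log(1/\delta)}{n}\,.
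\]
The last term is at most $\varepsilon_n$, since $\log(2M+1)\log n\ge1$.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

We bound the worst case by an average over Gaussian random likelihoods, a standard device in
information-based complexity~\cite{TWW}. All limits are taken as $n\to\infty$ at fixed $d$, $k$
and $V$.

\emph{The family of likelihoods.} Let $\Omega$ be the set of $k$-tuples of positive integers with
$\omega_1\cdots\omega_k\le W$. The classical divisor estimate gives
$|\Omega|\sim W(\log W)^{k-1}/(k-1)!$. Choose the smallest integer $W$ for which
$N=D|\Omega|\ge6n$. Then
\[
N\sim6n\,,\qquad W\sim\frac{6\,(k-1)!\;n}{D\,(\log n)^{k-1}}\,.
\]
For $|S|=k$ and $\omega\in\Omega$, with the entries of $\omega$ indexed by $S$, define
\[
e_{S,\omega}(x)=\prod_{j\in S}\sqrt2\,\sin(2\pi\omega_jx^j)\,.
\]
These $N$ functions are orthonormal and have zero mean on the cube. Collect them in a vector
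$e(x)$, which satisfies $|e(x)|^2\le2^kN$. For a standard Gaussian vector
$\theta\in\mathbb R^N$, put
\begin{equation}\label{eq:amp}
f_\theta=\frac{a}{\sqrt N}\,\theta\cdot e\,,\qquad
a=\frac{V}{2(2\pi)^kW\sqrt D}\sim\frac{V\sqrt D\,(\log n)^{k-1}}{12\,(2\pi)^k(k-1)!\;n}\,.
\end{equation}

The part $f_S$ of $f_\theta$ with label $S$ vanishes when any coordinate in $S$ is zero. By
Eq.~\eqref{eq:smooth}, its variation is at most the $L^1$ norm of $\partial_Sf_S$, and hence at
most its $L^2$ norm. Orthogonality of the cosines gives
\[
\|f_\theta\|\le\frac{a(2\pi)^kW}{\sqrt N}\sum_S|\theta_S|\le\frac{V|\theta|}{2\sqrt N}\,.
\]
The event $\mathcal G=\{|\theta|\le2\sqrt N\}$ fails with probability exponentially small in $n$.
On $\mathcal G$ we have $\|f_\theta\|\le V$ and $\sup|f_\theta|\le b$, where
$b=2^{1+k/2}a\sqrt N\to0$.

\emph{Reduction to function values.} Propose uniform points, and accept each with probability
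$\min(1,e^{f_\theta-b})$. On $\mathcal G$ the accepted points are exact posterior draws, and the
acceptance rate is at least $e^{-2b}\to1$. Thus $2n$ proposals supply $n$ draws, except with
exponentially small probability. Up to an error $o(a)$ in the expected distance, we can therefore
replace the method by one that only evaluates $f_\theta$ at $3n$ or fewer adaptively chosen
points.

\emph{The unobserved directions.} Each evaluation is a linear measurement of $\theta$, in a
direction fixed by the earlier answers and the random numbers of the method. Condition on these
random numbers, and then on the answers one at a time. The conditional law of $\theta$ is
Gaussian. Its covariance is the projector $\Pi$ orthogonal to the measured directions, and
$\mathrm{tr}\,\Pi\ge N-3n\ge N/2$.

Let $\theta'$ be a conditionally independent copy of $\theta$. Conditionally,
$f_\theta(x)-f_{\theta'}(x)$ is a centred Gaussian variable of variance $2a^2|\Pi e(x)|^2/N$.
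Since $\int|\Pi e|^2dx=\mathrm{tr}\,\Pi$ and $|\Pi e|\le2^{k/2}\sqrt N$, we have
$\int|\Pi e|\,dx\ge2^{-k/2}\sqrt N/2$. Therefore
\begin{equation}\label{eq:sep}
\mathbb E\int|f_\theta-f_{\theta'}|\,dx\ge\frac{2^{-k/2}a}{\sqrt\pi}\,.
\end{equation}
The second moment of this integral is at most $4a^2$. By the Cauchy--Schwarz inequality,
restricting both $\theta$ and $\theta'$ to $\mathcal G$ changes the left-hand side by $o(a)$.

\emph{From likelihoods to posteriors.} For $\theta,\theta'\in\mathcal G$, both posterior densities
are at least $e^{-2b}$. Their difference is then at least $e^{-2b}|f_\theta-f_{\theta'}-c|$ in
absolute value, where $c$ is the logarithm of the ratio of evidences. Since $f_\theta-f_{\theta'}$
has zero mean, $|c|\le\int|f_\theta-f_{\theta'}-c|\,dx$. It follows that
\[
\TV(P_{f_\theta},P_{f_{\theta'}})\ge\frac{e^{-2b}}{4}\int|f_\theta-f_{\theta'}|\,dx\,.
\]
The pairs $(\theta,\hat P)$ and $(\theta',\hat P)$ have the same law. The triangle inequality and
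Eq.~\eqref{eq:sep} now give
\[
\mathbb E\big[\TV(P_{f_\theta},\hat P)\,\one_{\mathcal G}\big]
\ge\Big(\frac{2^{-k/2}}{8\sqrt\pi}-o(1)\Big)\,a\,,
\]
where the $o(1)$ term does not depend on the method. Some $\theta\in\mathcal G$ has at least this
expected error. Together with Eq.~\eqref{eq:amp}, this proves Theorem~\ref{th:lower}. \qed

\end{document}
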